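\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\der}{{\rm d}}
\newcommand{\dz}{\wedge}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\spn}{{\rm span}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
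\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\title{Monge equations and conformal holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nurowski showed that an equation $z'=F(x,y,y',y'',z)$ with $F_{y''y''}\neq0$, or equivalently a $(2,3,5)$ distribution, defines a conformal structure of signature $(3,2)$ whose holonomy lies in the split real form of $G_2$. We determine all the holonomy groups which occur. Up to conjugacy there are exactly ten holonomy algebras, of dimensions $0,5,5,7,8,8,8,8,9,14$, and each is realized by a real analytic distribution. A subgroup of $G_2$ is the holonomy group of a smooth distribution if and only if it is a Lie subgroup with at most countably many components and with one of these Lie algebras. For five of the algebras we reduce the distributions, near a generic point, to explicit Monge equations containing arbitrary functions of two variables. It follows that a nonflat $(2,3,5)$ distribution has at most two independent almost Einstein scales, and we find all the local models which have two.
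\end{abstract}

\section{Introduction}
The solutions of a Monge equation
\begin{equation}
z'=F(x,y,y',y'',z),\qquad F_{y''y''}\neq0,\label{monge}
\end{equation}
are curves tangent to a rank two distribution $\cD$ on the space of variables $(x,y,p=y',q=y'',z)$. The first and the second derived distributions of $\cD$ have ranks three and five, and locally every such $(2,3,5)$ distribution comes from an equation (\ref{monge}). The invariants of these distributions were found by Cartan \cite{Car}. In Theorem 9 of Ref.~\cite{Nur} Nurowski showed that $\cD$ defines a conformal structure of signature $(3,2)$ whose normal conformal connection reduces to the split real form $\fg$ of the Lie algebra of $G_2$. Hammerl and Sagerschnig \cite{HS} proved that this reduction characterizes such conformal structures. Thus $\fg$ is an upper bound for the conformal holonomy algebra. The purpose of the present paper is to replace this bound by the list of all holonomies that occur.

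Several members of the list are known. Leistner and Nurowski \cite{LN} found equations with holonomy equal to $\fg$, and Graham and Willse \cite{GW} showed that this is the generic situation. Willse \cite{Wil} obtained the 5-dimensional Heisenberg algebra for a family of equations depending on a function of one variable. Sagerschnig and Willse \cite{SW1} studied the reductions to the stabilizer of a vector, which correspond to Einstein metrics in the conformal class, and gave examples with Einstein constant of either sign. In \cite{SW2} they noted, following \cite{LN}, that a proper holonomy group preserves either a vector or a null plane of a special kind, and they gave an almost Einstein example whose Cartan quartic has a triple root. The holonomy of all multiply transitive distributions was computed by The \cite{The}. For pseudo-Riemannian 7-manifolds, the indecomposable holonomy algebras contained in $\fg$ were classified and realized by Fino, Kath and Volkhausen \cite{FK,Vol}. Their list is long and has continuous parameters. We know of no earlier classification for $(2,3,5)$ distributions.

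The answer turns out to be short. In the following table the third column refers to the 7-dimensional representation of $\fg$, and $d$ is the dimension of the space of fixed vectors. The notation is explained in Section 2.
\begin{center}
\begin{tabular}{l|c|l|c|l}
algebra&dim&stabilizer of&$d$&example\\\hline
$0$&0&all vectors&7&$z'=(y'')^2$\\
$\fn=\mathfrak{heis}_5$&5&all vectors of a special plane&2&$z'=(y'')^2+y^2$\\
$\fs=\fsl(2,\R)\ltimes\R^2$&5&the vectors $e_4$ and $e_7$&2&$z'=(y''-y^2)^{2/3}$\\
$\fb=\fp\cap\fq$&7&a special plane and a vector in it&1&$z'=(y'')^2-(y')^3+2y^2(y')^2+yz$\\
$\fp'=\fsl(2,\R)\ltimes\fn$&8&a special plane with an area form&0&$z'=(y'')^2+y(y')^2$\\
$\fq$&8&a null vector&1&Example 2\\
$\fsl(3,\R)$&8&a vector of positive norm&1&Example 3\\
$\fsu(2,1)$&8&a vector of negative norm&1&Example 3\\
$\fp=\mathfrak{gl}(2,\R)\ltimes\fn$&9&a special plane&0&$z'=(y'')^2-(y')^3+yz$\\
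$\fg$&14&&0&$z'=y+{\rm e}^{y''}$
\end{tabular}
\end{center}

Section 2 recalls the Cartan connection of a $(2,3,5)$ distribution. In Section 3 we prove that its holonomy algebra always belongs to the table (Theorem 1). The proof applies to all smooth distributions and needs no assumption of analyticity, homogeneity or constant root type. It rests on the fact that the curvature annihilates a null vector which, seen from a parallel frame, sweeps out an open part of the null cone.

Section 4 deals with the holonomies contained in $\fp$. We integrate the structure equations and arrive at the normal form
\begin{equation}
z'=(y'')^2-A_y(y')^3+(10S+2A^2-3A_x)(y')^2+Az+W,\label{nf}
\end{equation}
where $A,S,W$ are arbitrary functions of $(x,y)$. Which of $\fn,\fb,\fp',\fp$ occurs is read off from the linear equation $t''=At'+St$ (Theorem 2). Equations (\ref{nf}) belong to the wider class $z'=(y'')^2+f(x,y,y')+h(x,y)z$, whose ambient metrics were studied by Anderson, Leistner and Nurowski \cite{ALN}. The point here is that they exhaust the holonomies in $\fp$.

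Section 5 deals with the holonomies fixing a vector. The algebra $\fs$ leads to the equations $z'=(y''-Q(x,y))^{2/3}$ (Theorem 3), and $\fq$ leads to a single PDE of heavenly type (Theorem 4). With the examples given there the classification of algebras is complete (Theorem 5). In Section 6 we pass to the full, possibly disconnected, holonomy groups and show that no further restriction appears (Theorem 6). The manifolds constructed for this are open; we do not decide which groups occur on closed manifolds.

\section{The Cartan connection of a $(2,3,5)$ distribution}
\subsection{Structure equations}
All manifolds are connected and second countable, and all objects are smooth. We use the conventions of \cite{Nur} and write $\theta^{ij}=\theta^i\dz\theta^j$. Let $V=\R^7$, with basis $e_1,\dots,e_7$ and scalar product
$$\la v,v\ra=-2v^1v^7+2v^2v^6-2v^3v^5+(v^4)^2 .$$
The algebra $\fg\subset\fso(4,3)$ is spanned by the matrices $T_1,\dots,T_5,E_1,\dots,E_9$ defined by $\om=\sum\theta^iT_i+\sum\Om_\mu E_\mu$, where
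\begin{equation}
\om=\begin{pmatrix}
-\Om_1-\Om_4&-\Om_8&-\Om_9&-\frac{1}{\sqrt3}\Om_7&\frac13\Om_5&\frac13\Om_6&0\\[2pt]
\theta^1&\Om_1&\Om_2&\frac1{\sqrt3}\theta^4&-\frac13\theta^3&0&\frac13\Om_6\\[2pt]
\theta^2&\Om_3&\Om_4&\frac1{\sqrt3}\theta^5&0&-\frac13\theta^3&-\frac13\Om_5\\[2pt]
\frac2{\sqrt3}\theta^3&\frac2{\sqrt3}\Om_5&\frac2{\sqrt3}\Om_6&0&\frac1{\sqrt3}\theta^5&-\frac1{\sqrt3}\theta^4&-\frac1{\sqrt3}\Om_7\\[2pt]
\theta^4&\Om_7&0&\frac2{\sqrt3}\Om_6&-\Om_4&\Om_2&\Om_9\\[2pt]
\theta^5&0&\Om_7&-\frac2{\sqrt3}\Om_5&\Om_3&-\Om_1&-\Om_8\\[2pt]
0&\theta^5&-\theta^4&\frac2{\sqrt3}\theta^3&-\theta^2&\theta^1&\Om_1+\Om_4
\end{pmatrix}.\label{conn}
\end{equation}
Let $G\subset{\bf SO}(4,3)$ be the corresponding connected group and $H\subset G$ the stabilizer of the line $\R e_1$. We need three known facts; see \cite[Section 5.3]{Nur}, \cite{The} and \cite{CS}.

{\bf (C1)} A $(2,3,5)$ distribution $\cD$ on $M$ determines a principal $H$-bundle $P\to M$ with a Cartan connection (\ref{conn}), such that $\cD$ is given by $\theta^1=\theta^2=\theta^3=0$. The curvature $R=\der\om+\om\dz\om$ is horizontal and has the form
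\begin{equation}
R=K_1(E_1-E_4)+K_2E_2+K_3E_3+K_5E_5+\dots+K_9E_9.\label{curv}
\end{equation}
With the abbreviation
$$[\alpha_1,\alpha_2,\alpha_3;\beta_1,\beta_2;\gamma]=\alpha_1\theta^{14}+\alpha_2(\theta^{15}+\theta^{24})+\alpha_3\theta^{25}+\beta_1\theta^{13}+\beta_2\theta^{23}+\tfrac38\gamma\theta^{12}$$
one has
\begin{equation}
\begin{aligned}
K_1&=[a_2,a_3,a_4;b_2,b_3;c_2],&K_5&=\tfrac34[b_1,b_2,b_3;c_1,c_2;\delta_1],\\
K_2&=[a_3,a_4,a_5;b_3,b_4;c_3],&K_6&=\tfrac34[b_2,b_3,b_4;c_2,c_3;\delta_2],\\
K_3&=-[a_1,a_2,a_3;b_1,b_2;c_1],&K_7&=-\tfrac38[c_1,c_2,c_3;\delta_1,\delta_2;-e].
\end{aligned}\label{K}
\end{equation}
In particular $Re_1=0$. The forms $K_8$, $K_9$ will not be needed explicitly.

{\bf (C2)} Conversely, let $\om$ be a form (\ref{conn}) on a 5-manifold, with $\theta^1,\dots,\theta^5$ a coframe. Suppose that its curvature is given by (\ref{curv})--(\ref{K}), with $K_8=K_9=0$ and with all coefficients other than $a_1,\dots,a_5,b_4$ equal to zero. This curvature is regular and normal. By the uniqueness of such connections, $\om$ is the pullback, by a section of $P$, of the connection of the distribution $\theta^1=\theta^2=\theta^3=0$.

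{\bf (C3)} If the Cartan quartic $\Psi(\zeta)=a_1\zeta^4+4a_2\zeta^3+6a_3\zeta^2+4a_4\zeta+a_5$ vanishes on an open set, then $\cD$ is flat there, i.e.\ $R=0$. The multiplicities of the roots of $\Psi$ on the projective line depend only on the point of $M$.

The absence of the $T_i$ in (\ref{curv}) means that
\begin{equation}
\begin{aligned}
\der\theta^1&=\theta^1\dz(2\Om_1+\Om_4)+\theta^2\dz\Om_2+\theta^{34},\\
\der\theta^2&=\theta^1\dz\Om_3+\theta^2\dz(\Om_1+2\Om_4)+\theta^{35},\\
\der\theta^3&=\theta^1\dz\Om_5+\theta^2\dz\Om_6+\theta^3\dz(\Om_1+\Om_4)+\theta^{45},\\
\der\theta^4&=\theta^1\dz\Om_7+\tfrac43\theta^3\dz\Om_6+\theta^4\dz\Om_1+\theta^5\dz\Om_2,\\
\der\theta^5&=\theta^2\dz\Om_7-\tfrac43\theta^3\dz\Om_5+\theta^4\dz\Om_3+\theta^5\dz\Om_4.
\end{aligned}\label{se}
\end{equation}
We also record that
\begin{equation}
K_2=\der\Om_2-\Om_2\dz(\Om_1-\Om_4)+\theta^4\dz\Om_6-\theta^1\dz\Om_9.\label{K2}
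\end{equation}

The form $\om$ defines a connection $\der+\om$ on the tractor bundle $P\times_HV$. Its holonomy group ${\rm Hol}\subset G$ and holonomy algebra $\hol\subset\fg$ are defined up to conjugacy. The algebra $\hol$ is the conformal holonomy algebra of Nurowski's metric $2\theta^1\theta^5-2\theta^2\theta^4+\frac43(\theta^3)^2$. If $\cD$ is oriented, ${\rm Hol}$ is its conformal holonomy group \cite{Nur,HS}. A local section of $P$ will be called a {\it gauge}.

\subsection{Ten subalgebras of $\fg$}
Put
$$\fl=\spn(E_1-E_4,E_2,E_3)\cong\fsl(2,\R),\qquad\fm=\spn(T_1,\dots,T_5).$$
The algebra $\fl$ is the common stabilizer of $e_1$ and $e_7$. The stabilizer of $e_7$ is $\fq=\fl\ltimes\fm$, and the common stabilizer of $e_4$ and $e_7$ is $\fs=\fl\ltimes\spn(T_1,T_2)$. The group $\exp\fm$ acts simply transitively on the null lines not orthogonal to $e_7$. The stabilizer of a non-null vector is $\fsl(3,\R)$ if its norm is positive and $\fsu(2,1)$ if its norm is negative.

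A {\it special plane} is a $G$-translate of the null plane $N=\spn(e_2,e_7)$. The stabilizer of $N$ is the parabolic subalgebra $\fp$ given by
$$\Om_3=\Om_5=\Om_7=\Om_8=\Om_9=0.$$
It acts on $N$, in the basis $(e_2,e_7)$, by
\begin{equation}
\bar\om=\begin{pmatrix}\Om_1&\frac13\Om_6\\ \theta^5&\Om_1+\Om_4\end{pmatrix}.\label{ombar}
\end{equation}
The kernel of the surjection $\fp\to\mathfrak{gl}(N)$ is the Heisenberg algebra $\fn=\spn(T_1,T_2,T_3,T_4,E_2)$, with centre $\R T_1$. The $\fp$-module $\fn/\R T_1$ is irreducible, so $\fn$ is the ideal of $\fp$ generated by $E_2$. We denote by $\fp'$ the preimage of $\fsl(N)$ and by $\fb=\fp\cap\fq$ the preimage of the annihilator of $e_7$. This defines all the entries of the table. They are pairwise nonisomorphic, and the numbers $d$ can be read from (\ref{conn}).

Let $G_N\subset G$ be the stabilizer of $N$. It is transitive on the nonzero vectors of $N$ and contains $\exp\fm$. Hence it is transitive on the null lines not orthogonal to $N$. Equivalently, $H$ is transitive on the special planes not orthogonal to $e_1$.

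Finally, suppose that at some point of $P$ the curvature has values in $\fp$. Then $K_3=K_5=K_7=K_8=K_9=0$, and (\ref{K}) leaves only
\begin{equation}
K_1=a_4\theta^{25},\qquad K_2=a_4(\theta^{15}+\theta^{24})+a_5\theta^{25}+b_4\theta^{23},\qquad K_6=\tfrac34b_4\theta^{25}.\label{Kp}
\end{equation}
In particular $\Psi$ is zero or has a root of multiplicity at least three.

\section{Restrictions on the holonomy algebra}
In this section we show that $\hol$ is one of the algebras in the table. We assume throughout that $\hol\neq0$, so that $\Psi\neq0$ on a nonempty open set.

\subsection{Two lemmas}
A point $u\in P$ is an isomorphism from $V$ to a fibre of the tractor bundle. Fix $u_0\in P$, and use it to identify the holonomy group with a subgroup of $G$. Call a pair $(u,g)\in P\times G$ {\it admissible} if $g=u_0^{-1}\circ\tau\circ u$, where $\tau$ is the parallel transport along some path from the base point of $u$ to that of $u_0$. If $(u,g)$ is admissible, so is $(uh,gh)$ for $h\in H$. By the Ambrose--Singer theorem \cite{AS}, $\hol$ is spanned by the endomorphisms
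$$Y=g\,R_u(\xi,\eta)\,g^{-1},\qquad(u,g)\ \text{admissible}.$$
Each such $Y$ annihilates the null vector $X=ge_1$.

Prolonging the path along the rays of a chart, we include $(u,g)$ in a smooth family of admissible pairs $(u',g(u'))$, with $u'$ near $u$. At $u$ we have $\der g=g\om$, so $\der X=g\,\om e_1$. The first column of (\ref{conn}) takes all values in $e_1^\perp$. Hence $u'\mapsto X$ is a submersion to the null cone near $u$. This has two consequences.
\begin{itemize}
\item[(i)] The vectors $X$ of the admissible pairs with $\Psi(u)\neq0$ fill an open subset of the null cone. Such a subset is Zariski dense in the complex null cone.
\item[(ii)] For any $w\neq0$ in $V_\C$, every admissible pair is a limit of admissible pairs with $\la w,X\ra\neq0$. The latter pairs therefore suffice to span $\hol$.
\end{itemize}

The first lemma extends the observation that a recurrent tractor can locally be rescaled to a parallel one (cf.\ \cite{Lei}).
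\begin{lemma}
If $v,w\in V_\C$ and $\hol\,v\subset\C w$, then $\hol\,v=0$. In particular, every invariant complex line is annihilated by $\hol$.
\end{lemma}
\pf We may assume $w\neq0$. If $Yv=\lambda w$, then $\lambda\la w,X\ra=-\la v,YX\ra=0$. Now use (ii).\eop

\begin{lemma}
Every $X$ in a nonempty open subset of the null cone is annihilated by a nonzero nilpotent element of $\hol_\C$.
\end{lemma}
\pf Take an admissible pair with $\Psi(u)\neq0$. The values of $R_u$ lie in the stabilizer of $e_1$, which is the semidirect product of $\fl$ and the nilpotent ideal $\spn(E_5,\dots,E_9)$. An element of it is nilpotent if its $\fl$-part is. The $\fl$-parts of the coefficients of $\theta^{14},\theta^{15},\theta^{25}$ in $R_u$ are
$$\begin{pmatrix}a_2&a_3\\-a_1&-a_2\end{pmatrix},\qquad\begin{pmatrix}a_3&a_4\\-a_2&-a_3\end{pmatrix},\qquad\begin{pmatrix}a_4&a_5\\-a_3&-a_4\end{pmatrix}.$$
If they span a space of dimension at least two, its complexification meets the nilpotent cone nontrivially. Otherwise the matrix $(a_{i+j-1})_{i,j\le3}$ has rank one. The three determinants are $2\times2$ minors of it, so all three matrices are nilpotent, and one of them is nonzero. The lemma follows from (i).\eop

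Up to conjugacy, the maximal subalgebras of $\fg_\C$ are the stabilizers of a null line, of a special plane and of a non-null vector, the subalgebra $\fso(4,\C)$, and the principal $\fsl(2,\C)$ \cite{Dyn}. Lemma 2 excludes the last two, and one more subalgebra.
\begin{itemize}
\item Under $\fso(4,\C)=\fsl(U_1)\oplus\fsl(U_2)$ we have $V_\C=S^2U_1\oplus(U_1\otimes U_2)$. A nonzero nilpotent element annihilates $X$ only if one of the two components of $X$ is a degenerate tensor.
\item Under the principal $\fsl(2,\C)$ we have $V_\C=S^6\C^2$. A nonzero nilpotent element annihilates only sixth powers.
\item Under $\fso(3,\C)\subset\fsl(3,\C)$ we have $V_\C=\C\oplus\C^3\oplus\C^{3*}$. A nonzero nilpotent element annihilates $X$ only if the $\C^3$-component of $X$ is null for the invariant quadratic form of $\fso(3,\C)$.
\end{itemize}
In each case $X$ is confined to a proper algebraic subset of the cone. Thus $\hol_\C$ lies in no conjugate of these three subalgebras. Note that both $\fl_\C$ and a Levi factor of $\fp_\C$ lie in conjugates of $\fso(4,\C)$.

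\subsection{The four cases}
{\it Case 1: $\hol$ preserves a real special plane.} We may assume $\hol\subset\fp$. Take an admissible pair with $\Psi(u)\neq0$ and $X\not\perp N$. By the transitivity of $G_N$ we can move $u$ in its fibre so that $g\in G_N$. Then $R_u$ has values in $\fp$ and is given by (\ref{Kp}). Its values include $E_2$: use the coefficient of $\theta^{15}$ if $a_4\neq0$, that of $\theta^{23}$ if $b_4\neq0$, and that of $\theta^{25}$ otherwise. So $gE_2g^{-1}\in\hol$.

Every element of $G_N$ which maps $e_1$ into the line $\R X$ arises in this way. By (i), $gE_2g^{-1}\in\hol$ for all $g$ in a nonempty open subset of $G_N$. By analyticity this holds on a component of $G_N$. Hence $\hol$ contains the ideal of $\fp$ generated by a $G_N$-conjugate of $E_2$, which is $\fn$.

It remains to find the image $\fk$ of $\hol$ in $\mathfrak{gl}(N)$. If $\fk$ is irreducible on $N_\C$, it is $\fsl(N)$ or $\mathfrak{gl}(N)$. Otherwise, by Lemma 1, it annihilates a nonzero complex vector, hence a real one, which we may take to be $e_7$. The annihilator of $e_7$ in $\mathfrak{gl}(N)$ is 2-dimensional. If $\fk$ were 1-dimensional, it would be spanned by an endomorphism of rank one, and Lemma 1 would give $\fk=0$. Therefore $\hol$ is one of $\fp'$, $\fp$, $\fb$, $\fn$.

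{\it Case 2: $\hol$ annihilates a real null vector.} We may assume $\hol\subset\fq$. Consider the projection of $\hol$ to $\fl$. If it preserves a line $\R v\subset\spn(e_2,e_3)$, then $\hol$ preserves the special plane $\spn(v,e_7)$, and Case 1 applies. If the projection is conjugate to $\fso(2)$, all nilpotent elements of $\hol_\C$ lie in $\fm_\C$. No nonzero element of $\fm_\C$ annihilates a null vector with $\la X,e_7\ra\neq0$, so this contradicts Lemma 2.

We are left with the case in which the projection is onto. By the Levi--Malcev theorem we may assume $\hol=\fl\ltimes(\hol\cap\fm)$. The quotient $\fm/\spn(T_1,T_2,T_3)$ is an irreducible $\fl$-module, and any subspace mapping onto it generates $\fm$. So either $\hol=\fq$, or $\hol\cap\fm\subset\spn(T_1,T_2,T_3)$. In the latter case $\hol\,e_4\subset\R e_7$, and Lemma 1 gives $\hol\subset\fs$. Since $\hol=\fl$ has been excluded and $\spn(T_1,T_2)$ is irreducible, $\hol=\fs$.

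{\it Case 3: $\hol$ annihilates a nonzero real vector $I$, but no real null vector.} The space of real fixed vectors is then definite. We have $\hol_\C\subset\fsl(3,\C)$, and $I^\perp$ splits over $\C$ into two null subspaces $\C^3$ and $\C^{3*}$. Suppose that the inclusion is proper. The only proper irreducible subalgebra of $\fsl(3,\C)$ is $\fso(3,\C)$, which has been excluded. So $\hol_\C$ preserves a line in $\C^3$ or in $\C^{3*}$, and by Lemma 1 it annihilates a vector $J\neq0$ in that line. It also annihilates $\bar J$, and $\la J,\bar J\ra\neq0$ by definiteness. Conjugation permutes the two summands, so $\bar J$ lies in the other one. The stabilizer in $\fsl(3,\C)$ of a vector and a covector with nonzero pairing is conjugate to $\fl_\C$, which has been excluded. Thus $\hol$ is the full stabilizer of $I$, i.e.\ $\fsl(3,\R)$ or $\fsu(2,1)$.

{\it Case 4: $\hol$ annihilates no nonzero vector.} By Lemma 1 there is no invariant complex line. So either $\hol=\fg$, or $\hol_\C$ preserves a complex special plane $N_1$, and with it $\bar N_1$. Two parabolic subalgebras contain a common Cartan subalgebra. For this Cartan subalgebra $N_1$ and $\bar N_1$ correspond to two edges of the hexagon of nonzero weights of $V_\C$. If the edges are adjacent, $N_1\cap\bar N_1$ is an invariant line. If they are separated by one edge, $N_1\cap\bar N_1^\perp$ is an invariant line. If they are opposite, $\hol_\C$ lies in a Levi factor of the stabilizer of $N_1$. All three possibilities have been excluded. Hence $N_1$ is real, and Case 1 applies.

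The four cases prove the following statement.
\begin{theorem}
The holonomy algebra of any $(2,3,5)$ distribution is conjugate in $G$ to one of
\begin{equation}
0,\quad\fn,\quad\fs,\quad\fb,\quad\fp',\quad\fq,\quad\fsl(3,\R),\quad\fsu(2,1),\quad\fp,\quad\fg.\label{list}
\end{equation}
\end{theorem}

\section{Monge equations with holonomy preserving a special plane}
Suppose that $\hol\subset\fp$. Locally the tractor bundle has a parallel field of special planes. On an open dense set it is not orthogonal to $e_1$, by (ii), and near each point of this set there is a gauge in which it equals $N$. In this gauge $\om$ has values in $\fp$, and by (\ref{Kp}) the connection (\ref{ombar}) satisfies
\begin{equation}
\der\bar\om+\bar\om\dz\bar\om=\begin{pmatrix}a_4&\frac14b_4\\0&0\end{pmatrix}\theta^{25}.\label{Rbar}
\end{equation}
The remaining gauge group $H\cap G_N$ acts on $N$ by all invertible upper triangular matrices. It also contains $\exp(\R E_2)$. This subgroup does not change $\bar\om,\theta^2,\theta^3$, and it adds multiples of $\theta^2$ and $\theta^5$ to $\theta^1$ and $\theta^4$ respectively.

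The second row of (\ref{Rbar}) reads
$$\der\theta^5=\theta^5\dz\Om_4,\qquad\der(\Om_1+\Om_4)=-\tfrac13\theta^5\dz\Om_6.$$
By the first equation we can rescale $e_2$ so that $\theta^5=\der x$. By the second, $\Om_1+\Om_4$ is closed modulo $\der x$, and a common rescaling of $e_2$ and $e_7$ makes it a multiple of $\der x$. A transformation from $\exp(\R E_6)$ then makes it zero. The same two equations now give
\begin{equation}
\theta^5=\der x,\qquad\Om_4=-\Om_1=A\,\der x,\qquad\Om_6=3S\,\der x\label{AS}
\end{equation}
for some functions $A$ and $S$.

For the subalgebras of $\fp$ we can do better.
\begin{itemize}
\item If $\hol\subset\fb$, we take the parallel vector as $e_7$, which is possible on an open dense set. Then $\Om_6=\Om_1+\Om_4=0$ from the start, and we get $S=0$.
\item If $\hol\subset\fp'$, we use frames of $N$ of unit area, so that $2\Om_1+\Om_4=0$. A unimodular rescaling gives $\theta^5=\der x$. Then $\Om_4$ is a multiple of $\der x$, and $\exp(\R E_6)$ removes it. We get $A=0$.
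\item If $\hol\subset\fn$, both normalizations of the frame are available. They give $\Om_1=\Om_4=\Om_6=0$ and $\der\theta^5=0$, so $A=S=0$.
\end{itemize}

With (\ref{AS}) the first four equations (\ref{se}) become
\begin{align}
\der\theta^1&=-A\theta^1\dz\der x+\theta^2\dz\Om_2+\theta^{34},\label{p1}\\
\der\theta^2&=(A\theta^2+\theta^3)\dz\der x,\label{p2}\\
\der\theta^3&=(3S\theta^2+\theta^4)\dz\der x,\label{p3}\\
\der\theta^4&=(4S\theta^3-A\theta^4-\Om_2)\dz\der x.\label{p4}
\end{align}
Equation (\ref{p2}) holds if and only if there are functions $y,p,q$ such that
$$\theta^2=\pi,\qquad\theta^3=-\rho-A\pi,\qquad\text{where}\quad\pi=\der y-p\,\der x,\quad\rho=\der p-q\,\der x.$$
The first row of (\ref{Rbar}) says that $A$ and $S$ depend only on $(x,y)$, and that
\begin{equation}
a_4=-A_y,\qquad b_4=4S_y.\label{ab}
\end{equation}
Put $D=\partial_x+p\partial_y+q\partial_p$ and $k=DA-3S$. Equation (\ref{p3}) is equivalent to
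$$\theta^4=\der q+A\rho+k\pi+r\,\der x$$
with some function $r$. Consequently
$$\theta^{34}=\der q\dz\rho-r\rho\dz\der x+\pi\dz\bigl(-A\,\der q+(k-A^2)\rho-Ar\,\der x\bigr).$$
By (\ref{p1}), the form $\theta^1-q\,\der p$ is closed modulo $\der x$ and $\der y$. After a transformation from $\exp(\R E_2)$ we can therefore write
$$\theta^1=-\der z+F\,\der x+q\rho.$$
Since the $\theta^i$ are independent, $(x,y,p,q,z)$ are coordinates, and $\cD$ is the distribution of the equation $z'=F$. We have
$$\der\theta^1=\bigl(-F_z\theta^1+F_y\pi+(F_p+qF_z)\rho+(F_q-q)\der q\bigr)\dz\der x+\der q\dz\rho.$$
So (\ref{p1}) is equivalent to
$$F_z=A,\qquad F_q=q,\qquad r=-F_p-Aq,\qquad\Om_2=A\,\der q+(A^2-k)\rho+(F_y+Ar)\der x+f\pi$$
with some function $f$. The two sides of (\ref{p4}) are now
\begin{align*}
&\bigl(-2A\,\der q-(DA+k+F_{pp})\rho+(r_y-Dk)\pi\bigr)\dz\der x,\\
&\bigl(-2A\,\der q+(k-4S-2A^2)\rho-(4AS+Ak+f)\pi\bigr)\dz\der x.
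\end{align*}
They agree if and only if
$$f=Dk-r_y-Ak-4AS,\qquad F_{pp}=10S+2A^2-3A_x-3A_yp.$$
Thus $F-\frac12q^2-Az$ is a cubic polynomial in $p$, with prescribed terms of degrees two and three. Its linear term is removed by adding a function of $(x,y)$ to $z$. Replacing $2z$ by $z$, we obtain (\ref{nf}).

Conversely, start from arbitrary $A,S,W$. The above formulae define a $\fp$-valued form $\om$ which satisfies (\ref{se}) and (\ref{Rbar}), with $a_4,b_4$ given by (\ref{ab}). The Bianchi identity then forces $K_2$ to be as in (\ref{Kp}); see the Appendix. By (C2), $\om$ is the Cartan connection of (\ref{nf}), and so $\hol\subset\fp$. If $A=S=0$, then $r=f=0$ and $\Om_2=\frac12W_y\der x$, so (\ref{K2}) gives $a_5=\frac12W_{yy}$.

By Case 1 of Section 3, a nonzero $\hol$ is determined by the holonomy algebra of $\bar\om$. By (\ref{Rbar}), the latter is zero iff $a_4\equiv b_4\equiv0$, and it is tracefree iff $a_4\equiv0$. A section $\lambda e_2+te_7$ is parallel iff $\der t+\lambda\,\der x=0$ and $\der\lambda+(St-A\lambda)\der x=0$. This means that $t=t(x)$, $\lambda=-t'$ and
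\begin{equation}
t''(x)=A(x,y)\,t'(x)+S(x,y)\,t(x)\quad\text{for all }x,y.\label{ode}
\end{equation}
We have reached the following description.
\begin{theorem}~\\
1) If $\hol\subset\fp$, then near each point of an open dense set the distribution is given by an equation (\ref{nf}). One can take $S=0$ if $\hol\subset\fb$, $A=0$ if $\hol\subset\fp'$, and $A=S=0$ if $\hol\subset\fn$.

2) Let $A,S,W$ be functions on an open rectangle in the $(x,y)$ plane, and consider (\ref{nf}) on the product of this rectangle with $\R^3$. Its holonomy algebra is
\begin{itemize}
\item $0$ or $\fn$, if $A_y\equiv S_y\equiv0$; for $A=S=0$ it is $\fn$ precisely when $W_{yy}\not\equiv0$;
\item $\fp'$, if $A_y\equiv0$ and $S_y\not\equiv0$;
\item $\fb$, if $A_y\not\equiv0$ and (\ref{ode}) has a nonzero solution;
\item $\fp$, if $A_y\not\equiv0$ and (\ref{ode}) has no nonzero solution.
\end{itemize}
\end{theorem}

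{\bf Example 1}\\
The choices $(A,S,W)=(0,0,y^2)$, $(0,\frac1{10}y,0)$, $(y,0,0)$ and $(y,-\frac15y^2,0)$ give the equations listed in the table for $\fn$, $\fp'$, $\fb$ and $\fp$ respectively. In the third case $t=1$ solves (\ref{ode}). In the fourth case the coefficient of $y^2$ in (\ref{ode}) forces $t=0$.

\section{Distributions with holonomy fixing a vector}
Let $I\neq0$ be a parallel tractor. On an open dense set $\la I,e_1\ra\neq0$, and there we can choose a gauge in which $I=e_7+\frac\epsilon6e_1$, where $\epsilon=-3\la I,I\ra$. The condition $\om I=0$ reads
\begin{equation}
\Om_4=-\Om_1,\quad\Om_5=\tfrac\epsilon2\theta^2,\quad\Om_6=-\tfrac\epsilon2\theta^1,\quad\Om_7=\tfrac\epsilon3\theta^3,\quad\Om_8=\tfrac\epsilon6\theta^5,\quad\Om_9=-\tfrac\epsilon6\theta^4,\label{red}
\end{equation}
and (\ref{se}) becomes
\begin{equation}
\begin{aligned}
\der\theta^1&=\theta^1\dz\Om_1+\theta^2\dz\Om_2+\theta^{34},&
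\der\theta^4&=\theta^4\dz\Om_1+\theta^5\dz\Om_2+\epsilon\theta^{13},\\
\der\theta^2&=\theta^1\dz\Om_3-\theta^2\dz\Om_1+\theta^{35},&
\der\theta^5&=\theta^4\dz\Om_3-\theta^5\dz\Om_1+\epsilon\theta^{23},\\
\der\theta^3&=\theta^{45}+\epsilon\theta^{12}.
\end{aligned}\label{ein}
\end{equation}
The remaining gauge group is the ${\bf SL}(2,\R)$ with Lie algebra $\fl$.

Conversely, take any coframe $\theta^i$ and forms $\Om_1,\Om_2,\Om_3$ satisfying (\ref{ein}), and define $\om$ by (\ref{red}). We check in the Appendix that its curvature is as in (C2), with $b_4=0$. So $\om$ is the Cartan connection of a distribution with a parallel tractor $I$. By (\ref{K2}),
\begin{equation}
\der\Om_2-2\Om_2\dz\Om_1+\tfrac23\epsilon\theta^{14}=a_3\theta^{14}+a_4(\theta^{15}+\theta^{24})+a_5\theta^{25}.\label{a345}
\end{equation}

\subsection{Equations $z'=(y''-Q(x,y))^{2/3}$}
Suppose that $\hol\subset\fs$. We have (\ref{ein}) with $\epsilon=0$ and $I=e_7$. There is a second parallel tractor $J$, which lies in the orbit of $e_4$ under the stabilizer of $e_7$. Thus
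$$J=e_4-\tfrac1{\sqrt3}(\lambda^1e_2+\lambda^2e_3-\sigma e_7),$$
and the equation $\der J+\om J=0$ reads
$$\theta^4=\der\lambda^1+\lambda^1\Om_1+\lambda^2\Om_2,\qquad\theta^5=\der\lambda^2+\lambda^1\Om_3-\lambda^2\Om_1,\qquad\der\sigma=\lambda^1\theta^5-\lambda^2\theta^4-2\theta^3.$$
The pair $(\lambda^1,\lambda^2)$ cannot vanish on an open set. Where it is nonzero we normalize it to $(1,0)$, so that
$$\Om_1=\theta^4,\qquad\Om_3=\theta^5,\qquad2\theta^3=\theta^5-\der\sigma.$$
With $\varphi=\theta^1+\theta^3-\frac13\theta^5$, the system (\ref{ein}) is then equivalent to
$$\der\theta^5=2\theta^{45},\qquad\der\theta^4=\theta^5\dz\Om_2,\qquad\der\theta^2=\varphi\dz\theta^5-\theta^{24},\qquad\der\varphi=\varphi\dz\theta^4+\theta^2\dz\Om_2.$$
The first equation gives $\theta^5=w^2\der x$ with $w>0$ and, after a transformation from $\exp(\R E_2)$, $\theta^4=\der w/w$. The second says that $\Om_2$ is a multiple of $\der x$. The last two become
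$$\der(\theta^2/w)=w\varphi\dz\der x,\qquad\der(w\varphi)=w\,\theta^2\dz\Om_2.$$
Their general solution is
$$\theta^2=w(\der y-p\,\der x),\qquad w\varphi=-\der p+Q\,\der x,\qquad\Om_2=w^{-2}Q_y\,\der x,\qquad Q=Q(x,y).$$
The functions $(x,y,p,w,\sigma)$ are coordinates, and $\cD$ is given by
$$\der y=p\,\der x,\qquad\der p=(Q+\tfrac13w^3)\der x,\qquad\der\sigma=w^2\der x.$$
Putting $q=Q+\frac13w^3$ and $z=3^{-2/3}\sigma$, we get the equation $z'=(q-Q)^{2/3}$.

All the steps are reversible, so every $Q$ gives a solution of (\ref{ein}) with $I$ and $J$ parallel. The curvature annihilates $J$, so $K_1=K_3=0$, and (\ref{a345}) gives $a_5=w^{-5}Q_{yy}$. The only algebras in (\ref{list}) conjugate to subalgebras of $\fs$ are $0$ and $\fs$. Hence Theorem 1 yields the next result.
\begin{theorem}
If $\hol\subset\fs$, then near each point of an open dense set the distribution is given by an equation
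\begin{equation}
z'=\bigl(y''-Q(x,y)\bigr)^{2/3},\qquad y''>Q.\label{nfs}
\end{equation}
Conversely, the holonomy algebra of (\ref{nfs}) is $\fs$ if $Q_{yy}\not\equiv0$, and $0$ otherwise. Its Cartan quartic is zero or has a quadruple root.
\end{theorem}

The condition that $\Psi$ be zero or have a root of multiplicity at least three is closed. By (\ref{Kp}) and Theorem 3 it holds everywhere if $\hol$ is one of $0,\fn,\fs,\fb,\fp',\fp$. This gives a convenient test.
\begin{corollary}
Suppose that at one point $\Psi$ is nonzero and has no root of multiplicity three or four. If $\hol$ annihilates a vector $I\neq0$, then it is the full stabilizer of $I$. Otherwise $\hol=\fg$.
\end{corollary}

\subsection{A parallel null tractor}
We now integrate (\ref{ein}) with $\epsilon=0$ in general. The calculation is modelled on the familiar reduction of null-K\"ahler metrics to a single potential \cite{Dun}.

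The form $\theta^{45}=\der\theta^3$ is closed and decomposable. So, in a suitable gauge,
\begin{equation}
\theta^4=\der s,\qquad\theta^5=\der t,\qquad\theta^3=\der u-t\,\der s.\label{st}
\end{equation}
The equations for $\der\theta^4$ and $\der\theta^5$ show that $\Om_1,\Om_2,\Om_3$ are combinations of $\der s$ and $\der t$. Hence $\theta^1$ and $\theta^2$ are closed modulo $\der s,\der t$, and we may write
$$\theta^1=\der x+(u+\alpha)\der s+\beta\,\der t,\qquad\theta^2=\der y+\gamma\,\der s+(u+\delta)\der t$$
in coordinates $(x,y,u,s,t)$. The terms containing $\der u,\der x,\der y$ in the equations for $\der\theta^1$ and $\der\theta^2$ show that $\alpha,\beta,\gamma,\delta$ do not depend on $u$, and that
$$\Om_1=\alpha_x\der s+\beta_x\der t=-\gamma_y\der s-\delta_y\der t,\qquad\Om_2=\alpha_y\der s+\beta_y\der t,\qquad\Om_3=\gamma_x\der s+\delta_x\der t.$$
The equations for $\der\theta^4$ and $\der\theta^5$ add the relations $\alpha_y=\beta_x$ and $\delta_x=-\alpha_x$. Thus $\alpha+\delta$ depends only on $(s,t)$, and we make it zero by adding a function of $(s,t)$ to $x$. Then there is a function $\Theta(x,y,s,t)$ with
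\begin{equation}
\theta^1=\der x+(u+\Theta_{xy})\der s+\Theta_{yy}\der t,\qquad\theta^2=\der y-\Theta_{xx}\der s+(u-\Theta_{xy})\der t.\label{Th}
\end{equation}
What is left of (\ref{ein}) are the $\der s\dz\der t$ terms in $\der\theta^1$ and $\der\theta^2$. They read $\Lambda_y=0$ and $\Lambda_x=t$, where $\Lambda$ is the left hand side of
\begin{equation}
\Theta_{ys}-\Theta_{xt}+\Theta_{xx}\Theta_{yy}-\Theta_{xy}^2=tx.\label{heav}
\end{equation}
Adding to $\Theta$ a function of $(s,t)$ times $y$, we achieve (\ref{heav}). The curvature is found from (\ref{a345}), and the outcome is as follows.
\begin{theorem}
If $\hol\subset\fq$, then near each point of an open dense set the distribution is given by (\ref{st})--(\ref{Th}), where $\Theta$ solves (\ref{heav}). Conversely, every solution of (\ref{heav}) defines a distribution with $\hol\subset\fq$, for which $a_3=\Theta_{xxyy}$, $a_4=\Theta_{xyyy}$ and $a_5=\Theta_{yyyy}$.
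\end{theorem}

{\bf Example 2}\\
The function
$$\Theta=\frac{y^2}{2x}+\frac{tx^4}{12}+\frac{x^6}{90},\qquad x>0,$$
solves (\ref{heav}). It has $a_4=a_5=0$ and $a_3=2x^{-3}$, so $\zeta=0$ is a root of $\Psi$ of multiplicity exactly two. By Corollary 1, $\hol=\fq$.

\subsection{A parallel non-null tractor}
For $\epsilon\neq0$ the system (\ref{ein}) describes K\"ahler--Einstein and para-K\"ahler--Einstein metrics in dimension four. This correspondence is due to Sagerschnig and Willse \cite{SW1}; see also \cite{BMN}. We need two examples. The first is a homogeneous model of the kind treated in \cite{SW1,The}.

{\bf Example 3}\\
Put $\Om_2=\Om_3=0$ in (\ref{ein}) and add the equation $\der\Om_1=\epsilon(\theta^{15}+\theta^{24})$. The resulting six equations satisfy $\der^2=0$, so they are the Maurer--Cartan equations of a Lie group. On an analytic hypersurface on which the $\theta^i$ are independent we get a solution of (\ref{ein}). By (\ref{a345}) it has $a_3=\frac23\epsilon$ and $a_4=a_5=0$. By Corollary 1, $\hol=\fsl(3,\R)$ for $\epsilon<0$ and $\hol=\fsu(2,1)$ for $\epsilon>0$.

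{\bf Example 4}\\
In Section 6 we shall need a distribution with $\hol=\fsu(2,1)$ which is flat on an open set.

Let $Z$ be a contractible K\"ahler--Einstein surface of signature $(2,2)$ with nonzero scalar curvature. Choose $(1,0)$-forms $\phi^1,\phi^2$ in which the K\"ahler form is $\varpi={\rm Re}(\phi^1\dz\bar\phi^2)$. The corresponding unitary algebra is $\fsl(2,\R)\oplus i\R$, so
$$\der\phi=-(\Gamma-i\nu)\dz\phi,\qquad\Gamma=\begin{pmatrix}\Om_1&\Om_2\\\Om_3&-\Om_1\end{pmatrix},$$
with real $\Gamma$ and $\nu$. The Einstein condition says that $\der\nu$ is a nonzero constant multiple of $\varpi$. After multiplying the metric by a constant we have $\der\nu=\varpi$. On $Z\times\R$ put
$$\theta^4+i\theta^1={\rm e}^{iu}\phi^1,\qquad\theta^5+i\theta^2={\rm e}^{iu}\phi^2,\qquad\theta^3=\der u+\nu.$$
These forms satisfy (\ref{ein}) with $\epsilon=1$. The curvature tensor of $Z$ is the sum of a tensor with the same components in all unitary coframes and of the terms with $a_1,\dots,a_5$. No nonzero binary quartic is ${\bf SL}(2,\R)$-invariant. Hence the distribution is flat over an open subset of $Z$ exactly when the holomorphic sectional curvature is constant on it.

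Now take a K\"ahler potential $\Phi(s,t)$, where $s,t$ are the real parts of the coordinates of $\C^2$. The metric has signature $(2,2)$ and is Einstein, with nonzero scalar curvature, if
\begin{equation}
\Phi_{ss}\Phi_{tt}-\Phi_{st}^2=-{\rm e}^{s+t-3\Phi}.\label{MA}
\end{equation}
The solution $\Phi_0=\log(1+{\rm e}^s-{\rm e}^t)$ has constant holomorphic sectional curvature, and $(\Phi_0)_{ss}>0$ at $(s,t)=(0,-1)$. Let $\chi$ be a smooth function on $\R$ which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. Prescribe
$$\Phi=\Phi_0+\chi(s),\qquad\Phi_t=(\Phi_0)_t\qquad\text{on the line }t=-1.$$
Equation (\ref{MA}) is strictly hyperbolic, and these data are noncharacteristic near $s=0$. By the local existence and uniqueness theorem for nonlinear hyperbolic equations in two variables \cite[Chapter V]{CH}, there is a smooth solution on a disc around $(0,-1)$. It coincides with $\Phi_0$ near the points $(s,-1)$ with $s<0$.

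A K\"ahler metric of constant holomorphic sectional curvature is real analytic in holomorphic coordinates, and by (\ref{MA}) its potential $\Phi$ would be analytic too. Our $\Phi$ is not. So the distribution is flat on an open set, but not everywhere. Its holonomy algebra annihilates a vector of negative norm, and by Theorem 1 it equals $\fsu(2,1)$.

\subsection{The list of holonomy algebras}
The equation $z'=(y'')^2$ is flat, and $z'=y+{\rm e}^{y''}$ has holonomy $\fg$ \cite{SW2}. Theorem 3 with $Q=y^2$ and Examples 1--3 supply the other eight algebras. Together with Theorem 1 this gives the classification.
\begin{theorem}
A subalgebra of $\fg$ is the conformal holonomy algebra of a $(2,3,5)$ distribution if and only if it is conjugate to one of the ten algebras (\ref{list}). Each of them is realized by a real analytic distribution.
\end{theorem}

Parallel tractors are in one-to-one correspondence with almost Einstein scales (see e.g.\ \cite{SW1}). The column $d$ of the table and Theorems 2 and 3 therefore give the following.
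\begin{corollary}
For a $(2,3,5)$ distribution on a simply connected manifold, the space of almost Einstein scales has dimension $0$, $1$, $2$ or $7$. If the dimension is $2$, the distribution is given near each point of an open dense set by $z'=(y'')^2+W(x,y)$ or by $z'=(y''-Q(x,y))^{2/3}$.
\end{corollary}

For a real analytic conformal structure on a simply connected manifold of odd dimension, the conformal holonomy algebra equals the holonomy algebra of the analytic Fefferman--Graham ambient metric \cite{CGGH}. Hence (\ref{list}) is also the exact list of ambient holonomy algebras of analytic $(2,3,5)$ distributions.

\section{Full holonomy groups}
A holonomy group is a Lie subgroup of $G$, not necessarily closed, with at most countably many components. We show that this and Theorem 1 are the only restrictions. The tool is the attachment of flat handles.
\begin{lemma}
Let $G_1\subset G$ be the holonomy group of an oriented $(2,3,5)$ distribution which is flat on a nonempty open set. Let $\gamma_1,\gamma_2,\dots$ be at most countably many elements of $G$. Then the group generated by $G_1$ and the $\gamma_j$ is the holonomy group of an oriented $(2,3,5)$ distribution.
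\end{lemma}
\pf Let $\Sigma\cong S^2\times S^3$ be the space of null rays in $V$, with its flat $G$-invariant oriented distribution. Let $U\subset M$ be a small flat ball. Choose a parallel frame over $U$ in which the holonomy group, based at a point $o\in U$, is $G_1$. The ray of the vector $X$ defines an embedding $\delta:U\to\Sigma$. It identifies the distributions, and it identifies the tractor bundle over $U$ with the trivial bundle with fibre $V$.

Choose disjoint closed balls $B_j,B_j'\subset U\setminus\{o\}$ which, if there are infinitely many of them, converge to a point $m\in U\setminus\{o\}$ lying in none of them. Remove from $M$ their interiors and the point $m$, and call the result $M'$. The parts of a loop which lie in $U$ can be moved off the removed set without changing the parallel transport. So the holonomy group of $M'$ is still $G_1$.

For each $j$ take an immersed arc in $\Sigma$ which starts on $\delta(\partial B_j)$, entering $\delta(B_j)$ transversally, and ends on $\gamma_j\delta(\partial B_j')$, leaving $\gamma_j\delta(B_j')$ transversally. Thicken it to an immersion of the handle $[0,1]\times B^4$ which embeds the two end faces in these two spheres. Attach the handle to $M'$ by $\delta^{-1}$ at one end and by $(\gamma_j\delta)^{-1}$ at the other. Give it the distribution pulled back from $\Sigma$.

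The interior of the resulting manifold carries a smooth oriented $(2,3,5)$ distribution. The tractor connection is trivial over each handle, and the transition maps at its two ends are the identity and $\gamma_j$. Hence a loop which runs once through the $j$th handle, and otherwise stays in $U$, has holonomy $\gamma_j^{\pm1}$. Every loop at $o$ has the same holonomy as a product of such loops and of loops in $M'$.\eop

To apply the lemma we need simply connected examples which are flat on an open set. Let $\chi$ be as in Example 4. By Theorem 2, the equations (\ref{nf}) with
$$(A,S,W)=(0,0,\chi(y)),\quad(0,\chi(y),0),\quad(\chi(y),0,0),\quad(\chi(y),\chi(y)^2,0)$$
have holonomy algebras $\fn,\fp',\fb,\fp$ respectively. By Theorem 3, the equation (\ref{nfs}) with $Q=\chi(y)$ has holonomy algebra $\fs$. All five are flat for $y<0$. Example 4 gives $\fsu(2,1)$, and a flat ball gives $0$. The remaining three algebras are generated, as ideals of themselves, by subalgebras already obtained: $\fg$ and $\fq$ by $\fn$, and $\fsl(3,\R)$ by $\fs$. For $\fq$, note that an ideal containing $E_2$ contains $\fl$, and hence $\fm$.

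Now let $G'\subset G$ be a Lie subgroup with at most countably many components, whose Lie algebra $\fk$ is in (\ref{list}). Choose one of the above examples whose holonomy algebra $\fk_1$ generates $\fk$ as an ideal. Its holonomy group $G_1$ is connected, so $G_1\subset G'$. Choose a countable set $\{\gamma_j\}$ which is dense in the Lie group $G'$. By Lemma 3, $G_1$ and the $\gamma_j$ generate a holonomy group $G''\subset G'$. The Lie algebra of $G''$ lies in $\fk$, contains $\fk_1$, and is invariant under all the $\gamma_j$. It is therefore an ideal of $\fk$, and so it equals $\fk$. Since $G''$ also meets every component of $G'$, we get $G''=G'$. This completes the proof of our final result.
\begin{theorem}
A subgroup of the split real form of $G_2$ is the conformal holonomy group of an oriented $(2,3,5)$ distribution on a connected 5-manifold if and only if it is a Lie subgroup with at most countably many components whose Lie algebra is conjugate to one of
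$$0,\quad\fn,\quad\fs,\quad\fb,\quad\fp',\quad\fq,\quad\fsl(3,\R),\quad\fsu(2,1),\quad\fp,\quad\fg.$$
\end{theorem}

\section{Appendix}
We verify the two statements about curvature used in Sections 4 and 5. If $Re_1=0$, the Bianchi identity $\der R=R\dz\om-\om\dz R$ gives
\begin{equation}
R\dz\om e_1=0.\label{bi}
\end{equation}

In Section 4 the form $\om$ is $\fp$-valued and satisfies (\ref{se}) and (\ref{Rbar}). So $R=K_1(E_1-E_4)+K_2E_2+K_6E_6$, with $K_1=a_4\theta^{25}$ and $K_6=\frac34b_4\theta^{25}$. The second and the fifth components of (\ref{bi}) are
$$K_1\dz\theta^1+K_2\dz\theta^2=0,\qquad\tfrac43K_6\dz\theta^3+K_1\dz\theta^4+K_2\dz\theta^5=0.$$
They are solved by $K_2=a_4(\theta^{15}+\theta^{24})+b_4\theta^{23}$, and they determine $K_2$ up to a multiple of $\theta^{25}$. This is (\ref{Kp}).

In Section 5 we have $RI=0$, and (\ref{ein}) says that $Re_1$ is a multiple of $e_1$. Since $\la I,e_1\ra\neq0$, it follows that $Re_1=0$, and so $R$ has values in $\fl$. Identity (\ref{bi}) becomes
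$$K\dz\begin{pmatrix}\theta^1\\\theta^2\end{pmatrix}=K\dz\begin{pmatrix}\theta^4\\\theta^5\end{pmatrix}=0,\qquad K=\begin{pmatrix}K_1&K_2\\K_3&-K_1\end{pmatrix}.$$
Each entry of $K$ then has zero exterior product with $\theta^{12}$ and with $\theta^{45}$. Thus $K^i_{\ j}=K^i_{\ jkl}\,\theta^k\dz\theta^{l+3}$, with all indices in $\{1,2\}$. The two identities say that $K^i_{\ jkl}$ is symmetric in $j,k$ and in $j,l$. Since $K$ is tracefree, lowering $i$ with the area form gives a totally symmetric tensor. Its five components are $a_1,\dots,a_5$, and $R$ has the form required in (C2).

\end{document}
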